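# The minimal order of a consistent rank measure of dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many observations are needed to estimate without bias a measure of dependence between two random vectors that is invariant under increasing transformations of the coordinates and vanishes exactly under independence? We prove that six suffice in all dimensions and for all distributions, and that six are necessary once both dimensions are at least 14. For absolutely continuous laws the answer is five in every case except the bivariate one. Thus the Bergsma–Dassios sign covariance has no consistent rank extension of order four, which disproves a conjecture of Weihs, Drton and Meinshausen. We also prove that two random vectors are independent if and only if their rank patterns in a sample of size four are independent. This extends the theorem of Yanagimoto and of Král' and Pikhurko to all dimensions.

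## 1. Introduction

Let $Z=(X,Y)$ have law $P$ on $\mathbb R^r\times\mathbb R^s$, and let $Z^i=(X^i,Y^i)$ be independent copies. The *pattern* $\mathcal R(z^1,\dots,z^m)$ of $m$ points records their order, including ties, in each coordinate. A *rank functional of order $m$* is
$$T(P)=E\,h(Z^1,\dots,Z^m),$$
where $h$ depends only on the pattern. We may take $h$ symmetric, and a functional of order $m$ also has order $m+1$.

These are exactly the functionals that are invariant under strictly increasing coordinate transformations and have an unbiased estimator from $m$ observations. Indeed, the symmetrized estimator is determined by the values of $T$ at finitely supported laws, so it inherits the invariance.

Call $T$ *consistent* on a class of laws if, within that class, $T(P)=0$ exactly when $X$ and $Y$ are independent. We impose no sign condition. Let $\operatorname{ord}(r,s)$ be the least order of a rank functional consistent on all laws. Define $\operatorname{ord}_{ac}(r,s)$ likewise for absolutely continuous laws.

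### Previous results

For $r=s=1$, Hoeffding's $D$ [9] has order five and is consistent on absolutely continuous laws. The sign covariance $\tau^*$ of Bergsma and Dassios [2], anticipated by Yanagimoto [15], has order four. Its consistency was extended to continuous margins by Drton, Han and Shi [6], and recently to all laws by Grünewald and Huang [7] and by Bergsma and Dassios [3]. Three-point patterns do not characterize independence [10], so $\operatorname{ord}(1,1)=4$.

For vectors, Weihs, Drton and Meinshausen [14] proved that the multivariate Blum–Kiefer–Rosenblatt functional is consistent on all laws. This gives $\operatorname{ord}(r,s)\le r+s+4$, the best general bound I know of. The multivariate $D$ is consistent on absolutely continuous laws (Shi, Hallin, Drton and Han [13, Theorem 2.1]), so $\operatorname{ord}_{ac}(r,s)\le5$.

The paper [14] also introduced order-four extensions of $\tau^*$ and conjectured that one of them, $\tau_P^*$, is consistent. Distance covariance and the projection-averaged $\tau^*$ have order four (see [13]), but they are not rank functionals.

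### New results

**Theorem 1.**

(a) $\operatorname{ord}(r,s)\le 6$ for all $r,s$.

(b) $\operatorname{ord}(r,s)=6$ whenever $r,s\ge14$.

(c) $\operatorname{ord}_{ac}(r,s)=5$ whenever $(r,s)\ne(1,1)$. In these dimensions no rank functional of order four is consistent, even on smooth compactly supported densities.

Part (c) disproves the conjecture on $\tau_P^*$ and excludes every repair of the same order. Yet the four-point statistics, taken together, do detect all dependence.

**Theorem 2.** For any $r,s$ and any law $P$, the following are equivalent.

1. $X$ and $Y$ are independent.
2. $\mathcal R(X^1,\dots,X^4)$ and $\mathcal R(Y^1,\dots,Y^4)$ are independent.
3. The law of $\big(\mathcal R(X^1,\dots,X^4),\mathcal R(Y^{\sigma(1)},\dots,Y^{\sigma(4)})\big)$ does not depend on $\sigma\in S_4$.

A $d$-dimensional permuton is a law on $[0,1]^d$ with uniform coordinates [4]. Applying Theorem 2 one coordinate at a time gives the Král'–Pikhurko theorem in every dimension.

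**Corollary 3.** A $d$-dimensional permuton in which all tie-free four-point patterns are equally likely is Lebesgue measure.

Throughout, a finite signed measure is *diffuse* if the one-dimensional marginals of its total variation have no atoms. It is *balanced* if its image under deletion of any one coordinate is zero.

## 2. Order six suffices

Let $B(z,z')$ be the smallest closed axis-parallel box containing $z$ and $z'$. The combinatorial step in the next lemma is in the spirit of Bárány and Lehel [1].

**Lemma 4.** Let $\delta=\delta^+-\delta^-$ be a finite signed measure on $\mathbb R^d$ with $\delta^+\neq0$. Then $\delta(B(z,z'))>0$ on a set of positive $\delta^+\otimes\delta^+$ measure.

*Proof.* By repeated use of the Erdős–Szekeres theorem, there is $N=N(d)$ such that any sequence of $N$ points has a three-term subsequence that is weakly monotone in every coordinate. Its middle point lies in the box spanned by the other two. A union bound gives, for every probability measure $\omega$,
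$$\iint\omega(B(z,z'))\,d\omega(z)\,d\omega(z')\ge c:=N^{-3}.$$

Some half-open dyadic cube $C$ satisfies $\delta^-(C)<c\,\delta^+(C)$. Otherwise $\delta^-\ge c\,\delta^+$ on all open sets, hence on all Borel sets, contradicting mutual singularity.

Let $\omega$ be the normalized restriction of $\delta^+$ to $C$. Boxes spanned by points of $C$ lie in $C$, so
$$\iint\delta(B(z,z'))\,d\omega(z)\,d\omega(z')\ge c\,\delta^+(C)-\delta^-(C)>0.\qquad\square$$

*Proof of Theorem 1(a).* Put $\delta=P-P_X\otimes P_Y$ and define the *box covariance*
$$\mathcal B(P)=E\big[\delta(B(Z^5,Z^6))^2\big].$$
It vanishes if $\delta=0$. If $\delta\ne0$, then $0\ne\delta^+\le P$, so $\mathcal B(P)>0$ by Lemma 4.

Let $\xi_i=1[X^i\in B(X^5,X^6)]$ and $\eta_i=1[Y^i\in B(Y^5,Y^6)]$. Given $Z^5,Z^6$, the mean of $(\xi_1-\xi_4)(\eta_1-\eta_4)$ is $2\delta(B(Z^5,Z^6))$. Hence
$$\mathcal B(P)=\tfrac14E\big[(\xi_1-\xi_4)(\xi_2-\xi_3)(\eta_1-\eta_4)(\eta_2-\eta_3)\big],$$
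a rank functional of order six. $\square$

The box covariance is a symmetric rank covariance in the sense of [14], with the same group as $\tau^*$. It is a rank analogue of the ball statistics of [8, 11]. Its U-statistic needs one $2\times2$ table of counts for each pair of observations, so it takes $O((r+s)n^3)$ operations on $n$ observations. The algorithm in [14] for the Blum–Kiefer–Rosenblatt statistic takes $O(n^{r+s})$.

## 3. Proof of Theorem 2

Clearly 1 implies 2 and 2 implies 3. Assume 3.

**Removing ties.** Replace each coordinate $Z_k$, with distribution function $F_k$, by its distributional transform [12]
$$F_k(Z_k-)+U_k\big(F_k(Z_k)-F_k(Z_k-)\big),$$
where the $U_k$ are independent uniform variables, independent of $Z$. The new coordinate is uniform and determines the old one almost surely. The new pattern is the old one with ties broken independently at random, so 3 is preserved. We may therefore assume that $P$ is diffuse.

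If $s=1$, then 3 now implies 2, because $S_4$ acts transitively on the tie-free patterns of $Y$.

**Induction on $r+s$.** For $r=s=1$, all 24 permutation patterns of size four are equally likely. A two-dimensional permuton with this property is Lebesgue measure [10, 15].

Otherwise we may assume $r\ge2$ by symmetry. Put $Q=P_X\otimes P_Y$. Condition 3 passes to subvectors, so by induction $\delta=P-Q$ is balanced. This gives a replacement rule: *in an expectation over independent observations, an observation with an unused coordinate may be drawn from $Q$ instead of $P$.*

Write $x|_Ax'$ for the point with coordinates from $x$ on $A$ and from $x'$ elsewhere. Fix a nonempty proper set $A$ of $X$-coordinates. Fix a nonempty set $A'$ of $Y$-coordinates, proper if $s\ge2$. With coordinatewise inequalities, put
$$f=1[X^1,X^2\le X^3|_AX^4],\qquad g_{ijkl}=1[Y^i,Y^j\le Y^k|_{A'}Y^l].$$
Let $F$ and $F_0$ be the distribution functions of $P$ and $Q$. Let $\omega$ be the law of $(X^3|_AX^4,\,Y^3|_{A'}Y^4)$ when the observations are drawn from $Q$.

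In $fg_{1234}$, observations 3 and 4 have unused coordinates. In $fg_{1432}$, so do observations 2, 3 and 4. Hence
$$E fg_{1234}=\int F^2\,d\omega,\qquad E fg_{1432}=\int FF_0\,d\omega.$$
These are equal by 3. Their common value is $\int F_0^2\,d\omega$, for the following reason.

- If $s\ge2$, it equals $Efg_{3412}$, in which all four observations have unused coordinates.
- If $s=1$, it equals $Ef\cdot Eg_{1234}$ by 2.

Therefore $\int(F-F_0)^2d\omega=0$. By continuity, $F-F_0$ vanishes at $(x|_Ax',\,y|_{A'}y')$ for all $x,x'\in\operatorname{supp}P_X$ and $y,y'\in\operatorname{supp}P_Y$. Taking $x=x'$ or $y=y'$ removes the restrictions on $A$ and $A'$.

So $F-F_0$ vanishes at every vertex of every box spanned by two points of $\operatorname{supp}P$. Since $\delta$ is diffuse, all these boxes have $\delta$-measure zero. Lemma 4 gives $\delta=0$. $\square$

## 4. What consistency forces on a kernel

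Let $T$ have order $m\in\{4,5\}$ and symmetric kernel $h$. Write $h(P_1,\dots,P_m)=\int h\,d(P_1\otimes\dots\otimes P_m)$, and extend $T$ homogeneously to finite measures.

Call $T$ *admissible* if it is nonnegative on diffuse positive measures and vanishes on those of the form $\mu\otimes\lambda$, with $\mu$ on $\mathbb R^r$ and $\lambda$ on $\mathbb R^s$.

### 4.1 Reductions

**Lemma 5.** If $T$ is consistent on smooth compactly supported densities, then $T$ or $-T$ is admissible.

*Proof.* The kernel is bounded and continuous away from ties, so $T$ is weakly continuous at diffuse laws. By approximation, it suffices to exclude smooth compactly supported $P_0,P_1$ with $T(P_0)<0<T(P_1)$.

Choose another such law $P_*$ whose $X$- and $Y$-supports are disjoint from those of $P_0$ and $P_1$. For $0<\varepsilon<1$, every law on the path
$$(1-\varepsilon)\big((1-t)P_0+tP_1\big)+\varepsilon P_*,\qquad 0\le t\le1,$$
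is dependent. For small $\varepsilon$, the functional changes sign along the path, so it vanishes somewhere. This contradicts consistency. $\square$

A consistent functional yields one of the same order in any smaller dimensions: append independent coordinates with a smooth compactly supported density and integrate them out. It therefore suffices to find dependent laws at which every admissible $T$ vanishes, in two cases:

- $m=4$ and $(r,s)=(2,1)$, with a smooth compactly supported density;
- $m=5$ and $(r,s)=(14,14)$.

**Lemma 6.** Let $T$ be admissible, let $\mu,\lambda$ be diffuse positive measures, and let $|\nu|\le\mu$ and $|\rho|\le\lambda$. Put $Q=\mu\otimes\lambda$. If $h(\nu\otimes\rho,\nu\otimes\rho,Q,\dots,Q)=0$, then $T(Q+\nu\otimes\rho)=0$.

*Proof.* The polynomial
$$p(a,b,c,t)=T(a\,\mu\otimes\lambda+b\,\mu\otimes\rho+c\,\nu\otimes\lambda+t\,\nu\otimes\rho)$$
is homogeneous of degree $m$. Near $(1,0,0,0)$ it is nonnegative and vanishes when $at=bc$. So the expansion of $p(1,b,c,t)$ in powers of $t-bc$ has no constant or linear term. Homogenizing shows that $(at-bc)^2$ divides $p$.

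Since $m\le5$, we get $p(1,0,0,t)=t^2(c_2+c_3t)$. The hypothesis gives $c_2=0$. Nonnegativity near $t=0$ then gives $c_3=0$. $\square$

If $\nu$ and $\rho$ are nonzero with total mass zero, then $Q+\nu\otimes\rho$ normalizes to a dependent law.

### 4.2 The oscillation lemma

Write a linear order of the labels $1,\dots,m$ as a word. Let $V_1$ be the real vector space with these words as a basis, and let $V_d=V_1^{\otimes d}$. Its basis consists of the tie-free patterns in $\mathbb R^d$.

An *$ij$-difference* is a linear combination of vectors $w-w'\in V_1$, where $w'$ arises from $w$ by swapping adjacent letters $i$ and $j$. Let $E$ be a set of pairs of labels, called edges. Define $V_d(E)$ as the span of the tensors $\Lambda_1\otimes\dots\otimes\Lambda_d$ for which there are distinct coordinates $k(e)$, $e\in E$, with $\Lambda_{k(e)}$ an $e$-difference.

For $\sigma\in S_m$, the function $h\big((x^i,y^{\sigma(i)})_{i\le m}\big)$ of the two patterns extends to a bilinear form $h_\sigma$ on $V_r\times V_s$.

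First- and second-order perturbations of the uniform measure are a standard tool for permutons [5]. The next lemma also extracts a third-order constraint.

**Lemma 7.** Let $T$ be admissible, $\Lambda\in V_r(E)$ and $\Lambda'\in V_s(E')$. Let $I$ be a set of $q\in\{1,2,3\}$ labels, and let $\iota$ be an injection from $I$ to the labels. Suppose every pair $ij$ in $I$ satisfies $ij\in E$ or $\iota(i)\iota(j)\in E'$. Then
$$\sum_{\sigma:\ \sigma|_I=\iota}h_\sigma(\Lambda,\Lambda')=0.$$

*Proof.* Relabel the $x$'s and the $y$'s so that $I=\{1,\dots,q\}$ and $\iota$ is the identity. By linearity we may assume that $\Lambda\otimes\Lambda'$ has the following form. Each pair $ij$ in $I$ has its own coordinate $k(ij)\le r+s$, where the factor is a single $ij$-difference $w-w'$. Every other factor is a single word.

In each coordinate, give the labels unit intervals with integer endpoints, arranged as the word prescribes. The intervals are disjoint, except that $i$ and $j$ share one interval in coordinate $k(ij)$. Let $\mu_i$ and $\lambda_i$ be uniform on the resulting $X$-box and $Y$-box of label $i$. For $a_i,b_i>0$ put
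$$Q=\Big(\sum_i a_i\mu_i\Big)\otimes\Big(\sum_i b_i\lambda_i\Big).$$

Let $\phi,\psi$ be the shifted Legendre polynomials of degrees $m$ and $m+1$ on $[0,1)$, extended periodically. They are bounded by 1 and orthogonal to polynomials of degree less than $m$. Also
$$\kappa:=\iint_{0<t<t'<1}\phi(t)\psi(t')\,dt\,dt'\ne0,$$
because a primitive of $\phi$ has degree exactly $m+1$. For $i\le q$ and a positive integer $n$, define
$$d\delta_i=\prod_{i<j\le q}\phi(nz_{k(ij)})\prod_{j<i}\psi(nz_{k(ij)})\;d(\mu_i\otimes\lambda_i).$$
The measure $P_n=Q+\sum_{i\le q} \varepsilon_i\delta_i$ is positive whenever $|\varepsilon_i|\le a_ib_i$.

**Estimates.** Expand $T(P_n)$ multilinearly. Each term is a fixed linear combination of products, over coordinates and intervals, of integrals
$$J=\int_{0<t_1<\dots<t_p<1}f_1(nt_1)\cdots f_p(nt_p)\,dt,\qquad p\le m,\quad f_l\in\{1,\phi,\psi\}.$$
Suppose $\ell$ of the factors are nonconstant. Integrating out the other variables leaves a polynomial weight $W$ of degree at most $m-\ell$.

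Divide $[0,1]$ into $n$ equal cells and sum over the assignments of the $\ell$ remaining variables to cells. If some variable is alone in its cell, the contribution is zero by orthogonality. There are $O(n^{\lfloor\ell/2\rfloor})$ other assignments, each contributing $O(n^{-\ell})$. Thus:

- $J=O(n^{-\lceil\ell/2\rceil})$ always, and $J=0$ if $\ell=1$.
- If $\ell=2$, with nonconstant factors $f,f'$ in that order, then
$$J=\frac1n\int_0^1W(t,t)\,dt\iint_{0<t<t'<1}f(t)f'(t')\,dt\,dt'+O(n^{-2}).$$
 This is $O(n^{-2})$ if $f=f'$, since $f$ has mean zero.

Consider a term with $j_i$ copies of $\delta_i$. The term with all $j_i=0$ is $T(Q)=0$.

For $q=2$, the estimates show that every term except $(j_1,j_2)=(1,1)$ is $O(n^{-2})$.

For $q=3$, coordinate $k(il)$ has $j_i+j_l$ nonconstant factors. So terms with $j_1+j_2+j_3\ge4$ are $O(n^{-4})$. Up to permutation, the terms $(1,0,0)$, $(1,1,0)$ and $(2,1,0)$ vanish, while $(2,0,0)$ and $(3,0,0)$ are $O(n^{-4})$. Only $(1,1,1)$ remains.

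**Conclusion.** By the estimates, the limit
$$L(a,b)=\lim_{n\to\infty}n^{\binom q2}h(\delta_1,\dots,\delta_q,Q,\dots,Q)$$
exists coefficientwise as a polynomial in $a,b$. For $q=2,3$ we have shown that
$$0\le n^{\binom q2}T(P_n)\longrightarrow\frac{m!}{(m-q)!}\,\varepsilon_1\cdots \varepsilon_q\,L(a,b).$$
The sign of $\varepsilon_1$ is free, so $L=0$. For $q=1$, the same follows by differentiating $T(Q+\varepsilon_1\delta_1)$ at its minimum $\varepsilon_1=0$.

Finally take the coefficient of $\prod_{i>q}a_ib_i$ in $L$. In the contributing terms, every $X$-box and every $Y$-box occurs exactly once. The signed law of the order in coordinate $k(ij)$ is $\pm(\kappa/n)(w-w')$, and in other coordinates the order is fixed. So this coefficient is
$$\pm(m-q)!\,\kappa^{\binom q2}\sum_{\sigma|_I=\mathrm{id}}h_\sigma(\Lambda,\Lambda').\qquad\square$$

Define
$$K_{ij}=\sum_{\sigma:\ \sigma\{i,j\}=\{1,2\}}h_\sigma,\qquad K=K_{12}.$$
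For $\Lambda\in V_r(E)$ and arbitrary $\Lambda'$, the cases $q=1,2$ give
$$\sum_{j\ne i}K_{ij}(\Lambda,\Lambda')=0\ \text{ for every }i,\qquad K_{ij}(\Lambda,\Lambda')=0\ \text{ for }ij\in E.\tag{1}$$

Let $\Phi_{\mu,\nu}\in V_r$ be the signed law of the pattern under $\nu\otimes\nu\otimes\mu^{\otimes(m-2)}$. For every $\sigma$ preserving $\{1,2\}$,
$$h_\sigma(\Phi_{\mu,\nu},\Phi_{\lambda,\rho})=h(\nu\otimes\rho,\nu\otimes\rho,Q,\dots,Q).$$
So the hypothesis of Lemma 6 is equivalent to
$$K(\Phi_{\mu,\nu},\Phi_{\lambda,\rho})=0.\tag{2}$$

### 4.3 An expansion of $\Phi_{\mu,\nu}$

Let $p$ be an ordering of $3,\dots,m$, and let $a,b$ be letters of $p$. Define $\Lambda(p,a,b)\in V_1$ by substituting $1a-a1$ for $a$ and $2b-b2$ for $b$, and expanding.

If $a\ne b$, this is both a $1a$-difference and a $2b$-difference. If $a=b$, the two orders of substitution give
$$21a-2a1-1a2+a12\qquad\text{and}\qquad 12a-1a2-2a1+a21$$
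in place of $a$. The first is a $1a$-difference, the second is a $2a$-difference, and they differ by a $12$-difference.

For a pattern $\pi=(\pi_1,\dots,\pi_d)$ of the labels $3,\dots,m$ and $\alpha,\beta\in\{3,\dots,m\}^d$, put
$$\Lambda(\pi,\alpha,\beta)=\bigotimes_{k=1}^d\Lambda(\pi_k,\alpha_k,\beta_k).$$
This is well defined modulo $V_d(\{12\})$. Modulo that space, *each coordinate $k$ supplies either the edge $1\alpha_k$ or the edge $2\beta_k$, as we choose.*

For $u=(u^3,\dots,u^m)$, let $u^\alpha$ be the point with $k$th coordinate $u^{\alpha_k}_k$.

**Lemma 8.** Let $\mu$ be diffuse on $\mathbb R^d$, let $\nu$ be balanced with $|\nu|\le\mu$, and put $G(x)=\nu((-\infty,x])$. Then, modulo $V_d(\{12\})$,
$$\Phi_{\mu,\nu}\equiv\sum_{\alpha,\beta}\int G(u^\alpha)G(u^\beta)\,\Lambda(\mathcal R(u),\alpha,\beta)\,d\mu^{\otimes(m-2)}(u).\tag{3}$$

*Proof.* Test both sides against a pattern function $f$ that annihilates $V_d(\{12\})$. For fixed tie-free $u$, the value $f(x^1,x^2,u)$ depends only on which gaps between the coordinates of $u$ contain the coordinates of $x^1$ and $x^2$.

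A function of the gap containing $x_k$ is a constant plus a combination of the indicators $1[x_k<u^a_k]$. The coefficient of this indicator is the value just before $u_k^a$ minus the value just after it.

Expand in this way in all $2d$ coordinates and integrate against $\nu\otimes\nu$. Terms with a constant factor vanish because $\nu$ is balanced. The others sum to $\sum_{\alpha,\beta} f(\Lambda(\mathcal R(u),\alpha,\beta))\,G(u^\alpha)G(u^\beta)$. $\square$

## 5. Order four is impossible

**Proposition 9.** Let $\varphi$ be an even probability density supported in $[-1,1]$. Every admissible functional of order four on $\mathbb R^2\times\mathbb R$ vanishes at the dependent density
$$\varphi(x_1)\varphi(x_2)\varphi(y)\,(1+x_1x_2y).$$

*Proof.* Let $\mu,\lambda$ have densities $\varphi(x_1)\varphi(x_2)$ and $\varphi(y)$. Put $\nu=x_1x_2\,\mu$, which is balanced, and $\rho=y\,\lambda$. By (1)–(3), it suffices to prove $K(\Lambda,\Lambda')=0$ for every $\Lambda=\Lambda(\pi,\alpha,\beta)$ and every $\Lambda'$. We suppress these arguments.

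For $m=4$, the first relations in (1) imply $K_{13}=K_{24}$, $K_{14}=K_{23}$ and $K_{12}=-K_{13}-K_{14}$. There are three cases.

- If $\alpha$ is nonconstant, the two coordinates supply the edges $13,14$, so $K_{12}=0$. If $\beta$ is nonconstant, use $23,24$.
- If $\alpha=\beta=(a,a)$, use the edges $1a,2a$. Again $K_{13}=K_{14}=0$.
- Suppose $\alpha=(a,a)$ and $\beta=(b,b)$ with $a\neq b$. Then $K_{2b}=0$. Exchanging the labels $1$ and $a$ changes the sign of both factors of $\Lambda$, so it fixes $\Lambda$. By symmetry of $h$, $K_{12}=K_{2a}$. The relation $K_{12}+K_{2a}+K_{2b}=0$ gives $K_{12}=0$. $\square$

Taking $\varphi$ smooth proves the lower bound in Theorem 1(c). The upper bound is attained by $D$ [13].

## 6. Order five is impossible in high dimension

Now let $m=5$ and $r=s=14$, and write $V=V_{14}$.

### 6.1 Two subspaces

In what follows, $(a,b,c)$ ranges over the orderings of $3,4,5$. Let $U_0$ be the sum of the spaces $V(E)$ with $E$ of one of the forms
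$$\{12\},\qquad\{13,14,15\},\qquad\{23,24,25\},\qquad\{1a,1b,2a,2c,bc\}.$$
Let $U_1$ be the sum of the spaces $V(\{1a,1b,2a,2b\})$.

**Lemma 10.** If $T$ is admissible, then $K(\Lambda,\Lambda')=0$ for all $\Lambda,\Lambda'\in U_0+U_1$.

*Proof.* We first show that $K(U_0,V)=0$. For the first three forms of $E$, this is immediate from (1). For the fourth, the edges outside $E$ form the five-cycle $1,2,b,a,c$. By (1), the values $K_{ij}$ on consecutive edges of this odd cycle are negatives of each other, so all vanish. Exchanging $X$ and $Y$ gives $K(V,U_0)=0$.

It remains to treat $\Lambda\in V(\{1a,1b,2a,2b\})$ and $\Lambda'\in V(\{1a',1b',2a',2b'\})$. Put
$$I_1=I_1'=\{1,2\},\qquad I_2=\{a,b\},\qquad I_2'=\{a',b'\}.$$
Associate with $\sigma\in S_5$ the $2\times2$ table $n_{kl}=|\sigma(I_k)\cap I'_l|$. The possible tables are:

- the table of four ones;
- the four tables with three ones and a zero;
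- $\operatorname{diag}(2,2)$, $\operatorname{diag}(2,1)$, $\operatorname{diag}(1,2)$, and their three antidiagonal analogues.

Give each table the weight $\sum h_\sigma(\Lambda,\Lambda')$, summed over the $\sigma$ producing it.

A product of one, two or three different entries counts the restrictions of $\sigma$ having one pair $(i,\sigma(i))$ in each chosen cell. Two different cells differ in their row or in their column. So each such restriction satisfies the hypothesis of Lemma 7, and the weighted sum of every such product is zero.

Let $p_0$ be the weight of the table of four ones. The triple products show that each table with three ones has weight $-p_0$. The product $n_{11}n_{12}$ gives $p_0-2p_0=0$. So these five weights vanish.

Let $p_1,p_2,p_3$ be the weights of the diagonal tables, in the order listed. The products $n_{11}$, $n_{22}$ and $n_{11}n_{22}$ give
$$2p_1+2p_2+p_3=0,\qquad 2p_1+p_2+2p_3=0,\qquad 4p_1+2p_2+2p_3=0.$$
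Hence $p_1=p_2=p_3=0$, and $K(\Lambda,\Lambda')=p_1+p_2=0$. $\square$

### 6.2 The example

We construct $\mu$ and $\nu\neq0$ with $\Phi_{\mu,\nu}\in U_0+U_1$. Signs of vectors are taken coordinatewise.

**Step 1: ten points in $\mathbb R^3$.** Put $e=(1,1,1)$, $e'=(1,1,-1)$ and $e''=(1,-1,1)$. Let $\mathcal A$ consist of the following points, each with a direction $v$, a weight $w$ and a charge $\gamma$.

| point | $v$ | $w$ | $\gamma$ |
|---|---|---|---|
| inner points $9\varepsilon_1e'+3\varepsilon_2e+\varepsilon_3e''$, $\ \varepsilon\in\{\pm1\}^3$ | $\varepsilon_2e$ | $1$ | $\varepsilon_1\varepsilon_2$ |
| poles $\pm27e$ | $\pm e$ | $3$ | $0$ |

Distinct points differ by at least 2 in every coordinate. Define $\chi(x,z)=\operatorname{sgn}(z-x)$ for $x\ne z$, and $\chi(x,x)=v(x)$. We claim that for every $z\in\mathcal A$ and $\zeta\in\{\pm1\}^3$,
$$\sum_{u,x\in\mathcal A}w(u)\gamma(x)\,1[\chi(u,x)=\chi(x,z)=\zeta]=0.\tag{4}$$

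For distinct inner points, $\chi$ is $\pm e'$, $\pm e$ or $\pm e''$ according as they first differ in $\varepsilon_1$, $\varepsilon_2$ or $\varepsilon_3$. All other values of $\chi$ are $\pm e$. A step with value $e'$ raises $\varepsilon_1$, so two such steps cannot be consecutive. The same reasoning applies to $-e'$ and $\pm e''$. By the symmetry $x\mapsto-x$, only $\zeta=e$ remains.

For an inner point $x$, consider the total weight of the $u$ with $\chi(u,x)=e$. If $\varepsilon_2=-1$, it is 3, from the lower pole. If $\varepsilon_2=1$, it is 6, from the lower pole, $x$ itself, and the two points with the same $\varepsilon_1$ and with $\varepsilon_2=-1$. Now evaluate (4).

- If $z$ is the lower pole, or is inner with $\varepsilon_2=-1$, no charged $x$ contributes.
- If $z$ is inner with $\varepsilon_2=1$, the sum is $\varepsilon_1(6-3-3)=0$.
- If $z$ is the upper pole, the contributions of $\varepsilon_1=1$ and $\varepsilon_1=-1$ cancel.

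This proves (4).

**Step 2: segments in $\mathbb R^7$.** For $x,y\in\mathcal A$ and $0<t<1$, put
$$\theta(x,y,t)=\big(t,\ x+tv(x),\ y-tv(y)\big)\in(-30,30)^7.$$
This map is injective. Let $M$ and $N$ be the images of $w\otimes w\otimes dt$ and $\gamma\otimes\gamma\otimes dt$. Then $M$ is diffuse, $|N|\le M$ and $N\ne0$. For $t<t'$,
$$\operatorname{sgn}\big(\theta(x',y',t')-\theta(x,y,t)\big)=\big(1,\ \chi(x,x'),\ -\chi(y',y)\big).$$
It follows that for every $z$ on the segments and every $\zeta\in\{\pm1\}^7$,
$$\iint1[\operatorname{sgn}(x-u)=\operatorname{sgn}(z-x)=\zeta]\,dN(x)\,dM(u)=0.\tag{5}$$
Indeed, $\zeta_1$ fixes the order of the three times. The integral then factors into an integral over times and one sum for each copy of $\mathcal A$. If $\zeta_1=1$, the first sum has the form (4). If $\zeta_1=-1$, the second does.

**Step 3: reflection into $\mathbb R^{14}$.** For $\eta\in\{\pm1\}^{14}$ let
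$$L_\eta(\theta)=\big(\eta_{2k-1}(30+\theta_k),\ \eta_{2k}(30-\theta_k)\big)_{k=1}^7,$$
and set
$$\mu=\sum_\eta(L_\eta)_*M,\qquad\nu=\sum_\eta\eta_1\cdots\eta_{14}\,(L_\eta)_*N.$$
Then $\mu$ is diffuse, $|\nu|\le\mu$, and $\nu$ is nonzero and balanced. Summing over the signs shows that the distribution function of $\nu$ is
$$G(x)=N\{\theta:\ |x_{2k-1}|-30<\theta_k<30-|x_{2k}|\ \text{ for all }k\}.$$
For points $u^a=L_{\eta^a}(\theta^a)$, $a=3,4,5$, this gives
$$G(u^\alpha)=N\{\theta:\ \theta_k^{\alpha_{2k-1}}<\theta_k<\theta_k^{\alpha_{2k}}\ \text{ for all }k\}.\tag{6}$$

Call $\alpha$ *split* if $\alpha_{2k-1}\ne\alpha_{2k}$ for each of the seven coordinate pairs. By (6), $G(u^\alpha)=0$ unless $\alpha$ is split.

Suppose $\alpha$ is split and takes only the values $a,b$. Then, for $\mu$-almost every $u^a$ and every $\xi\in\{\pm1\}^{14}$,
$$\int1[\operatorname{sgn}(u^b-u^a)=\xi]\;G(u^\alpha)\,d\mu(u^b)=0.\tag{7}$$
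To see this, write (6) as $N\{\theta:\operatorname{sgn}(\theta-\theta^b)=\operatorname{sgn}(\theta^a-\theta)=\zeta\}$, where $\zeta$ depends only on $\alpha$. Wherever this is nonzero, $\operatorname{sgn}(\theta^a-\theta^b)=\zeta$, so $\operatorname{sgn}(u^b-u^a)$ is determined by $\zeta,\eta^a,\eta^b$. For each fixed $\eta^b$, the indicator in (7) can therefore be replaced by a constant. The integral over $\theta^b$ then vanishes by (5).

### 6.3 Completion of the proof

**Lemma 11.** For these measures, $\Phi_{\mu,\nu}\in U_0+U_1$.

*Proof.* If $\alpha$ or $\beta$ takes all three values, then $\Lambda(\pi,\alpha,\beta)\in U_0$, whether or not they are split. So in (3) we need only consider split $\alpha,\beta$ that each take two values.

Suppose both take the values $a,b$. One coordinate pair supplies the edges $1a,1b$, and another supplies $2a,2b$. The term lies in $U_0+U_1$.

Otherwise $\alpha$ takes the values $a,b$ and $\beta$ takes the values $a,c$, with $\{a,b,c\}=\{3,4,5\}$. We claim that $\Lambda(\pi,\alpha,\beta)$ is unchanged modulo $U_0$ when $b$ and $c$ are adjacent in some $\pi_k$ and are swapped there.

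If $\alpha_k=b$, sum over the two choices $\alpha_k\in\{b,c\}$. If $\beta_k=c$, likewise sum over $\beta_k\in\{b,c\}$. Every added term has an index vector with three values, so it lies in $U_0$. The sums telescope:
$$(1b-b1)c+b(1c-c1)=1bc-bc1,$$
and similarly for the letter 2. Modulo $12$-differences, the $k$th factor thus becomes the one obtained by treating $bc$ as a single letter.

Swapping $b$ and $c$ changes this factor by a $bc$-difference. Two coordinate pairs not containing $k$ supply the edges $1a,1b$ and $2a,2c$. The change therefore lies in $U_0$, proving the claim.

Consequently the class of $\Lambda(\mathcal R(u),\alpha,\beta)$ modulo $U_0$ depends only on $\operatorname{sgn}(u^b-u^a)$ and $\operatorname{sgn}(u^c-u^a)$. The factor $G(u^\beta)$ does not involve $u^b$. Integrating first over $u^b$ and using (7), we see that this term of (3) is zero modulo $U_0$. $\square$

Lemmas 10 and 11 give $K(\Phi_{\mu,\nu},\Phi_{\mu,\nu})=0$. By (2) and Lemma 6, every admissible functional of order five vanishes at the dependent law proportional to
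$$\mu\otimes\mu+\nu\otimes\nu.$$
By the reductions in Section 4.1, $\operatorname{ord}(r,s)\ge6$ for $r,s\ge14$. With part (a), this proves Theorem 1(b). $\square$

## 7. What remains open

Theorem 1 determines $\operatorname{ord}_{ac}(r,s)$ for all $(r,s)\ne(1,1)$, and shows that six is the least order that works for all laws in all dimensions. When $(r,s)\ne(1,1)$ and $\min(r,s)<14$, it shows that $\operatorname{ord}(r,s)$ is five or six but does not decide which. I have not tried to optimize the threshold 14.
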